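\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,esint,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\div}{\operatorname{div}}

\begin{document}

\title[Gradient estimates without higher integrability]{Gradient estimates for parabolic equations with Orlicz growth: a proof without higher integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Calder\'on--Zygmund estimate of Oh and Ok for parabolic equations with Orlicz growth and discontinuous coefficients. The solution is compared only once with a frozen problem, on a cylinder chosen by the pigeonhole principle. This makes the higher integrability theorem unnecessary.
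\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

This paper concerns the interior integrability of the spatial gradient $Du$ of real valued solutions to
\begin{equation}\label{maineq}
\partial_t u-\div A(z,Du)=-\div\left(\frac{g(|F|)}{|F|}F\right)\quad\text{in }\ \Omega_I:=\Omega\times I.
\end{equation}
Here $\Omega\subset\R^n$ is open, $n\ge2$, $I$ is an interval and $z=(x,t)$. The growth is described by a function $g\in C([0,\infty))\cap C^1((0,\infty))$, positive on $(0,\infty)$, such that $g(0)=0$ and
\begin{equation}\label{gcond}
p-1\le\frac{sg'(s)}{g(s)}\le q-1\quad\text{for }s>0,\qquad\text{where }\ \frac{2n}{n+2}<p\le q.
\end{equation}
The field $A:\Omega_I\times\R^n\to\R^n$ is measurable in $z$, vanishes at $\xi=0$, and is $C^1$ in $\xi\ne0$. For some $0<\nu\le\Lambda$, it obeys
\begin{equation}\label{Acond}
|A(z,\xi)|+|\xi||D_\xi A(z,\xi)|\le\Lambda g(|\xi|),\qquad
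D_\xi A(z,\xi)\eta\cdot\eta\ge\nu g'(|\xi|)|\eta|^2
\end{equation}
whenever $z\in\Omega_I$, $\xi\neq0$ and $\eta\in\R^n$. The model is $A(z,\xi)=a(z)g(|\xi|)\xi/|\xi|$, with $a$ lying between two positive constants. We put
\[
\phi(s):=\int_0^sg(\sigma)\,d\sigma .
\]

By a local weak solution we mean a function $u\in L^\infty_\loc(I,L^2_\loc(\Omega))\cap L^1_\loc(I,W^{1,1}_\loc(\Omega))$ with $\phi(|Du|)\in L^1_\loc(\Omega_I)$ that satisfies \eqref{maineq} in the sense of distributions. The question is whether $\phi(|Du|)$ is locally as integrable as $\phi(|F|)$.

For the parabolic $p$-Laplacian with a VMO coefficient, Acerbi and Mingione \cite{AM} showed that it is. They built on the gradient bounds of DiBenedetto and Friedman \cite{DF,DiB} and the higher integrability theorem of Kinnunen and Lewis \cite{KL}. More general problems with $p$-growth are treated in \cite{Bo,BOR,Ng}, and data in non-divergence form in the recent papers \cite{ABDM,AnM}.

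Under Orlicz growth, gradient bounds for autonomous equations are due to Baroni and Lindfors \cite{BL}; see also the recent Schauder theory of Antonini \cite{An}. Higher integrability is due to H\"ast\"o and Ok \cite{HO}. Cho \cite{Cho} answered the question for the model operator with $a\equiv1$ and $p\ge2$. Oh and Ok \cite{OO} then answered it for \eqref{maineq}, and our purpose is to give a simpler proof of their theorem.

To state it, write $Q_{r,\rho}(z_0):=B_r(x_0)\times(t_0-\rho^2,t_0+\rho^2)$ for $z_0=(x_0,t_0)$, and $Q_r:=Q_{r,r}$.

\begin{definition}\label{def:vanishing}
For a cylinder $Q\subset\Omega_I$, let
\[
\theta(A;Q)(z):=\sup_{\xi\ne0}\frac{1}{g(|\xi|)}\left|A(z,\xi)-\fint_QA(z',\xi)\,dz'\right|.
\]
We call $A$ \emph{$(\delta,R)$-vanishing} if $\fint_Q\theta(A;Q)\,dz\le\delta$ for each $Q=Q_{r,\rho}(z_0)\subset\Omega_I$ with $r,\rho\le R$.
\end{definition}

The terminology for $\psi$ in the next statement is recalled in Section~\ref{sec:orlicz}.

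\begin{theorem}[Oh and Ok \cite{OO}]\label{mainthm}
Assume \eqref{gcond} and \eqref{Acond}. Let $\psi:[0,\infty)\to[0,\infty)$ be a weak $\Phi$-function with $\mathrm{(aInc)}_{p_1}$ and $\mathrm{(aDec)}_{q_1}$, where $1<p_1\le q_1$ and the constant is $L\ge1$. There are $\delta,c>0$, depending only on $n,\nu,\Lambda,p,q,p_1,q_1,L$, with the following property. Suppose that $A$ is $(\delta,R_0)$-vanishing for some $R_0>0$, that $\phi(|F|)\in L^1_\loc(\Omega_I)$, and that $u$ is a local weak solution to \eqref{maineq}. Then
\[
\phi(|F|)\in L^\psi_\loc(\Omega_I)\quad\Longrightarrow\quad\phi(|Du|)\in L^\psi_\loc(\Omega_I),
\]
and whenever $Q_{2R}=Q_{2R}(z_0)\Subset\Omega_I$ and $R\le R_0$,
\begin{equation}\label{mainest}
\begin{split}
\fint_{Q_R}\psi(\phi(|Du|))\,dz&\le c\,\Psi\bigg(\fint_{Q_{2R}}[\phi(|Du|)+\phi(|F|)]\,dz\bigg)\fint_{Q_{2R}}\phi(|Du|)\,dz\\
&\qquad+c\fint_{Q_{2R}}\psi(\phi(|F|))\,dz .
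\end{split}
\end{equation}
Here $\Psi:=\psi_1\circ\phi\circ\mathcal D^{-1}$, with
\[
\psi_1(s):=\frac{\psi(s)}s,\qquad \mathcal D(s):=\min\big\{1,\phi_2(s)^{\frac{n+2}2}\big\}s^2,\qquad\phi_2(s):=\frac{\phi(s)}{s^2}.
\]
\end{theorem}

\begin{remark}
In \cite{OO} the constants are also allowed to depend on $g(1)$ and $\psi(1)$. That dependence does not arise here.
\end{remark}

We now describe the method. The proof in \cite{OO}, the only earlier one known to us in this generality, makes two comparisons. First $u$ is replaced by a solution $w$ of the homogeneous equation with the same $A$. Then $w$ is replaced by a solution $v$ of the equation in which $A$ is frozen at its mean. The second step produces the error $\int\theta\,\phi(|Dw|)\,dz$, and the main theorem of \cite{HO} is needed to make this small. Higher integrability plays the same role for $p$-growth in \cite{AM}, and even in the compactness argument of \cite{Ng}.

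We compare $u$ directly with $v$ and let $\theta$ fall on $Dv$, which is bounded away from the boundary of the cylinder. The obstacle is a thin boundary layer, in which the energy of $v$ might concentrate. Our observation is that such concentration has a favorable sign. By coercivity, the integrand in the energy inequality for $u-v$ is bounded below in terms of $Du$ and $F$ alone. So it suffices that $Du$ and $F$ have little energy in the layer, and this is true for one of any sufficiently many disjoint layers. We select that layer first and solve the frozen problem afterwards.

This removes the higher integrability theorem and the intermediate problem, and no compactness argument takes their place. We also do without the auxiliary field $V(\xi)=\sqrt{g(|\xi|)/|\xi|}\,\xi$, the regularization of $\psi$, and the iteration lemma over radii. The only result quoted from PDE theory is that of \cite{BL} on the autonomous homogeneous equation, on which \cite{OO} relies as well.

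Several ingredients are borrowed. Choosing a layer of small energy is De Giorgi's slicing device from variational convergence \cite{DG}. For linear equations, Byun and Wang \cite{BW} let the oscillation of the coefficients fall on a Lipschitz comparison function, which they find by compactness. Mollifying the boundary datum in order to apply \cite{BL} is taken from \cite{OO}. The stopping time and truncation argument in Section~\ref{sec4} is that of \cite{AM}, with the intrinsic cylinders and scaling of \cite{HO,OO}. We localize it with a power of the distance to the boundary, as in proofs of Gehring's lemma; see \cite[Chapter 6]{Giu} and \cite{KL}.

Section~\ref{sec2} collects elementary inequalities and states the result of \cite{BL}. The comparison is carried out in Section~\ref{sec3}, and Theorem~\ref{mainthm} is deduced from it in Section~\ref{sec4}.

\section{Preliminaries}\label{sec2}

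\subsection{Notation}
Let $\|(x,t)\|:=\max\{|x|,|t|^{1/2}\}$, so that $Q_r(z_0)$ is a ball for the metric $\|z-z'\|$. Its parabolic boundary, the union of the bottom and the lateral side, is denoted by $\partial_{\mathrm p}Q_r(z_0)$. For $\lambda>0$ the intrinsic cylinders are
\[
Q^\lambda_r(z_0):=B_r(x_0)\times\Big(t_0-\frac{r^2}{\phi_2(\lambda)},\,t_0+\frac{r^2}{\phi_2(\lambda)}\Big),\qquad KQ^\lambda_r(z_0):=Q^\lambda_{Kr}(z_0).
\]
For fixed $\lambda$ they too are the balls of a metric for which Lebesgue measure is doubling. Hence Lebesgue's differentiation theorem and Vitali's $5r$-covering lemma apply to them.

In Sections~\ref{sec2} and~\ref{sec3}, the letter $c$ denotes constants depending only on $n,\nu,\Lambda,p,q$. Further dependence is displayed, as in $c(k)$.

\subsection{Orlicz functions}\label{sec:orlicz}
Let $\phi^*(r):=\sup_{s\ge0}(rs-\phi(s))$. Both $\phi$ and $\phi^*$ are convex and vanish at $0$. Since $p>1$, integration of \eqref{gcond} and the definition of $\phi^*$ give, for $K\ge1$,
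\begin{equation}\label{doubling}
\begin{gathered}
K^p\phi(s)\le\phi(Ks)\le K^q\phi(s),\qquad\phi^*(Ks)\le K^{\frac p{p-1}}\phi^*(s),\\
\phi(s)+\phi^*(g(s))=sg(s)\le q\phi(s).
\end{gathered}
\end{equation}
Thus Young's inequality $rs\le\phi(s)+\phi^*(r)$ also holds in the forms
\begin{equation}\label{young}
rs\le\kappa\phi(s)+c(\kappa)\phi^*(r),\qquad rg(s)\le\kappa\phi(s)+c(\kappa)\phi(r)\qquad(\kappa>0).
\end{equation}

Integrating \eqref{Acond} along segments, we find
\begin{equation}\label{monotone}
(A(z,\xi)-A(z,\eta))\cdot(\xi-\eta)\ge0
\end{equation}
and $A(z,\xi)\cdot\xi\ge\nu g(|\xi|)|\xi|\ge\nu\phi(|\xi|)$. The latter and \eqref{young} show that, for all $\xi,\eta,b\in\R^n$,
\begin{equation}\label{coercive}
\begin{split}
(A(z,\xi)-b)\cdot(\xi-\eta)&\ge\nu\phi(|\xi|)-\Lambda g(|\xi|)|\eta|-|b||\xi|-|b||\eta|\\
&\ge\frac\nu2\phi(|\xi|)-c\,[\phi(|\eta|)+\phi^*(|b|)].
\end{split}
\end{equation}

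The hypothesis on $\psi$ in Theorem~\ref{mainthm} means that $\psi$ is nondecreasing, $\psi(0)=\psi(0+)=0$, $\psi(s)\to\infty$ as $s\to\infty$, and
\begin{equation}\label{psicond}
L^{-1}K^{p_1}\psi(s)\le\psi(Ks)\le LK^{q_1}\psi(s)\qquad(s>0,\ K\ge1).
\end{equation}
A measurable function $f$ belongs to $L^\psi_\loc$ if $\psi(|f|)\in L^1_\loc$. For $0<m\le\infty$, let
\[
\Theta_m(s):=\int_0^{\min\{s,m\}}\frac{\psi(\mu)}{\mu^2}\,d\mu .
\]
By \eqref{psicond} and, for the last inequality, the substitution $\mu\mapsto K\mu$,
\begin{equation}\label{Theta}
\frac{\psi_1(s)}{L(q_1-1)}\le\Theta_\infty(s)\le\frac{L\psi_1(s)}{p_1-1},\qquad
\Theta_m(Ks)\le LK^{q_1-1}\Theta_m(s)\quad(K\ge1).
\end{equation}
In particular, $\Theta_m$ is bounded if $m<\infty$.

Finally, let $\gamma:=\min\{2,\frac{p(n+2)}2-n\}>0$. By \eqref{doubling}, $\mathcal D(Ks)\ge K^\gamma\mathcal D(s)$ for $K\ge1$. So $\mathcal D$ is an increasing bijection of $(0,\infty)$, and $\mathcal D^{-1}(Ks)\le K^{1/\gamma}\mathcal D^{-1}(s)$. Together with \eqref{doubling} and \eqref{psicond}, this yields
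\begin{equation}\label{Psi}
\Psi(Ks)\le LK^\beta\Psi(s)\quad(K\ge1),\qquad\text{where }\ \beta:=\frac{q(q_1-1)}\gamma .
\end{equation}
We set $\psi_1(0)=\Psi(0)=0$.

\subsection{A preliminary regularity result}
Write $Q^-_\rho(z_0):=B_\rho(x_0)\times(t_0-\rho^2,t_0)$.

\begin{theorem}[Baroni and Lindfors {\cite[Theorems 1.1 and 1.2]{BL}}]\label{thmBL}
Assume \eqref{gcond} and $\phi(1)=1$. Let $A_0=A_0(\xi)$ be a field as in \eqref{Acond} that does not depend on $z$, and let $w$ be smooth on $\overline{Q_r}$. Then there is a local weak solution $v$ of
\[
\partial_tv-\div A_0(Dv)=0\quad\text{in }\ Q_r
\]
such that $v\in C(\overline{Q_r})$ and $v=w$ on $\partial_{\mathrm p}Q_r$. For every $Q^-_{2\rho}(z_0)\Subset Q_r$ it satisfies
\[
\|Dv\|_{L^\infty(Q^-_\rho(z_0))}\le c\bigg(\fint_{Q^-_{2\rho}(z_0)}[\phi(|Dv|)+1]\,dz\bigg)^{\max\{\frac12,\frac2{p(n+2)-2n}\}}.
\]
\end{theorem}

The constant in \cite{BL} also depends on the parameters in a lower bound $g(s)\ge c_\ell s^{\frac{n-2}{n+2}+\epsilon}$ for $s\ge1$. As $g(1)\ge\phi(1)=1$, this bound holds with $c_\ell=1$ and $\epsilon=p-\frac{2n}{n+2}$.

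For $0<s<r$, covering $Q_{r-s}$ by the cylinders $Q^-_{s/4}(z_0)$ with $z_0\in Q_{r-s}$ gives the form that we shall use:
\begin{equation}\label{lip}
\int_{Q_r}\phi(|Dv|)\,dz\le M\quad\Longrightarrow\quad\|Dv\|_{L^\infty(Q_{r-s})}\le c(M,s).
\end{equation}

\section{Comparison}\label{sec3}

In this section $\phi(1)=1$, and all cylinders are centered at the origin. We begin with the usual energy inequality. Theorem~\ref{thmBL} only provides locally finite energy, so we keep the test function away from the boundary, as in the proof of the comparison principle in \cite{BL}.

\begin{lemma}[Energy inequality]\label{lem:energy}
In Theorem~\ref{thmBL}, suppose that $\partial_tw=\div H$ with $H$ smooth on $\overline{Q_r}$. Then $P:=(A_0(Dv)-H)\cdot(Dv-Dw)$ is integrable on $Q_r$, and $\int_{Q_r}P\,dz\le0$.
\end{lemma}

\begin{proof}
By \eqref{coercive} for $A_0$, the function $P$ is bounded below. Let $S\in C^\infty(\R)$ vanish near $0$ and satisfy $0\le S''\le1$; then $S\ge0$. Let $\chi=\chi(t)\in[0,1]$ be smooth, nonincreasing, and zero near $t=r^2$. Since $v-w$ is continuous on $\overline{Q_r}$ and vanishes on $\partial_{\mathrm p}Q_r$, the function $\chi S'(v-w)$ has compact support in $Q_r$. Testing the equation $\partial_t(v-w)=\div(A_0(Dv)-H)$ with it gives
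\[
\int_{Q_r}\chi\,S''(v-w)P\,dz=\int_{Q_r}\chi'\,S(v-w)\,dz\le0.
\]
To justify this identity, write it for the mollified equation and pass to the limit, using that $v$ is continuous and $Dv$ is locally bounded.

Now let $\chi\to1$ on $(-r^2,r^2)$ and $S''\to1$ on $\R\setminus\{0\}$. We have $Dv=Dw$, and so $P=0$, almost everywhere on $\{v=w\}$. Fatou's lemma therefore gives the claim.
\end{proof}

The next lemma is the main step. It matters that $N$ does not depend on $\epsilon$.

\begin{lemma}[Comparison estimate]\label{lem:comp}
There is $N=N(n,\nu,\Lambda,p,q)\ge1$ such that, for every $\epsilon>0$, the following holds with some $\delta=\delta(n,\nu,\Lambda,p,q,\epsilon)\in(0,1)$. If $u$ is a local weak solution to \eqref{maineq} in $Q_4$ and
\begin{equation}\label{small}
\fint_{Q_4}\Big[\phi(|Du|)+\frac1\delta\phi(|F|)\Big]dz\le1,\qquad\fint_{Q_4}\theta(A;Q_4)\,dz\le\delta,
\end{equation}
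then
\[
\int_{Q_1\cap\{|Du|>N\}}\phi(|Du|)\,dz\le\epsilon|Q_1|.
\]
\end{lemma}

\begin{proof}
Write $\theta:=\theta(A;Q_4)$ and
\[
A_0(\xi):=\fint_{Q_4}A(z,\xi)\,dz,\qquad G:=A(z,Du)-\frac{g(|F|)}{|F|}F,\qquad e:=\phi(|Du|)+\phi^*(|G|).
\]
Then $A_0$ satisfies \eqref{Acond}, $\theta\le2\Lambda$, and $\partial_tu=\div G$. By \eqref{doubling} and \eqref{small}, $\int_{Q_4}e\,dz\le c$.

\smallskip
\emph{Step 1: choice of the cylinder.}
Fix an integer $k\ge1$. The $k$ layers $Q_{2+i/k}\setminus Q_{2+(i-1)/k}$, $1\le i\le k$, are disjoint. Hence there is $r\in[2+\frac1k,3]$ such that $Q:=Q_r$ and $Q':=Q_{r-1/k}$ satisfy
\[
\int_{Q\setminus Q'}e\,dz\le\frac ck .
\]
Let $u_j,G_j,e_j$ be the standard space-time mollifications of $u,G,e$ at scale $1/j$. For large $j$ we have $\partial_tu_j=\div G_j$ on $\overline Q$, and Jensen's inequality gives $\phi(|Du_j|)+\phi^*(|G_j|)\le e_j$. Since $e_j\to e$ in $L^1(Q)$, for large $j$ we also have
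\begin{equation}\label{layer}
\int_Qe_j\,dz\le c,\qquad\int_{Q\setminus Q'}e_j\,dz\le\frac ck .
\end{equation}

\smallskip
\emph{Step 2: the frozen problem.}
Let $v_j$ be the solution in $Q$ given by Theorem~\ref{thmBL} with $w=u_j$, and let $P_j:=(A_0(Dv_j)-G_j)\cdot(Dv_j-Du_j)$. By Lemma~\ref{lem:energy} and \eqref{coercive},
\[
\int_QP_j\,dz\le0\qquad\text{and}\qquad P_j\ge\frac\nu2\phi(|Dv_j|)-ce_j .
\]
In view of \eqref{layer}, this has two consequences:
\begin{equation}\label{two}
\int_Q\phi(|Dv_j|)\,dz\le c,\qquad
\int_{Q'}P_j\,dz\le-\int_{Q\setminus Q'}P_j\,dz\le c\int_{Q\setminus Q'}e_j\,dz\le\frac ck .
\end{equation}
The first of them and \eqref{lip}, with $s=1$ and $s=1/k$, give
\begin{equation}\label{bounds}
|Dv_j|\le c\ \ \text{a.e. in }Q_1,\qquad|Dv_j|\le c(k)\ \ \text{a.e. in }Q'.
\end{equation}

As $j\to\infty$, we have $Du_j\to Du$ and $G_j\to G$ almost everywhere and in $L^1(Q)$. Also $G_j\cdot Du_j\to G\cdot Du$ in $L^1(Q)$, because $|G_j\cdot Du_j|\le e_j$ and $e_j$ converges in $L^1(Q)$. Expanding the product and using \eqref{bounds}, we see that
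\[
P_j-(G-A_0(Dv_j))\cdot(Du-Dv_j)\to0\quad\text{in }L^1(Q').
\]
So we can fix $j$ large enough that $v:=v_j$ satisfies
\begin{equation}\label{inner}
\int_{Q'}(G-A_0(Dv))\cdot(Du-Dv)\,dz\le\frac ck .
\end{equation}

\smallskip
\emph{Step 3: the error terms.}
Put $W:=(A(z,Du)-A(z,Dv))\cdot(Du-Dv)$, which is nonnegative by \eqref{monotone}. It equals the integrand in \eqref{inner} plus $Y\cdot(Du-Dv)$, where
\[
Y:=\frac{g(|F|)}{|F|}F+A_0(Dv)-A(z,Dv),\qquad|Y|\le g(|F|)+\theta g(|Dv|).
\]
The convexity of $\phi^*$, the bound $\theta\le2\Lambda$ and \eqref{doubling} give $\phi^*(|Y|)\le c\,\phi(|F|)+c\,\theta\phi(|Dv|)$. By \eqref{bounds} and $\phi(1)=1$, we have $\phi(|Dv|)\le c(k)$ in $Q'$. Hence \eqref{small} implies $\int_{Q'}\phi^*(|Y|)\,dz\le c(k)\delta$. Using \eqref{inner}, \eqref{young} with $\kappa=1/k$, and the energy bounds in \eqref{small} and \eqref{two}, we obtain
\[
\int_{Q'}W\,dz\le\frac ck+\frac1k\int_{Q'}\phi(|Du-Dv|)\,dz+c(k)\int_{Q'}\phi^*(|Y|)\,dz\le\frac ck+c(k)\delta .
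\]

In $Q_1$, inequality \eqref{coercive} and the first bound in \eqref{bounds} give $W\ge\frac\nu2\phi(|Du|)-c_1$, where $c_1$ depends only on $n,\nu,\Lambda,p,q$. Let $N:=\max\{1,4c_1/\nu\}$. Since $\phi(N)\ge N$, we have $W\ge\frac\nu4\phi(|Du|)$ on $Q_1\cap\{|Du|>N\}$. Therefore
\[
\int_{Q_1\cap\{|Du|>N\}}\phi(|Du|)\,dz\le\frac4\nu\int_{Q'}W\,dz\le\frac ck+c(k)\delta .
\]
It remains to choose first $k$ large and then $\delta$ small.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{sec4}

Take $N$ from Lemma~\ref{lem:comp} and $\beta$ from \eqref{Psi}. Set
\begin{equation}\label{constants}
\alpha:=(n+2)\beta,\qquad c_0:=2\cdot5^{n+2}\,3^\alpha,\qquad\epsilon:=\frac1{2c_0L(4N^q)^{q_1-1}},
\end{equation}
and let $\delta$ be the number that Lemma~\ref{lem:comp} assigns to this $\epsilon$. From now on, $c$ may also depend on $p_1,q_1,L$.

Fix $Q_{2R}=Q_{2R}(z_0)\Subset\Omega_I$ with $R\le R_0$. All level sets below are subsets of $Q_{2R}$. Write
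\[
f:=\phi(|Du|),\qquad h:=\frac1\delta\phi(|F|),\qquad M:=\fint_{Q_{2R}}[\phi(|Du|)+\phi(|F|)]\,dz .
\]
We may assume that $M>0$. On $Q_{2R}$ define
\[
d(z):=1-\frac{\|z-z_0\|}{2R},\qquad\omega(z):=d(z)^\alpha,\qquad
\lambda_0(z):=\mathcal D^{-1}\bigg(\Big(\frac{40}{d(z)}\Big)^{n+2}\frac M\delta\bigg).
\]
Then $\omega\le1$ on $Q_{2R}$ and $\omega\ge2^{-\alpha}$ on $Q_R$. The exponent $\alpha$ is chosen so that \eqref{Psi} gives
\begin{equation}\label{threshold}
\omega\,\psi_1(\phi(\lambda_0))\le c\,\Psi(M)\quad\text{on }Q_{2R}.
\end{equation}
For $z\in Q_{2R}$, the triangle inequality shows that $Q_{Rd(z)}(z)\subset Q_{2R}$ and that $|d-d(z)|\le d(z)/2$ on this cylinder. Thus
\begin{equation}\label{weight}
\sup_{Q_{Rd(z)}(z)}\omega\le3^\alpha\inf_{Q_{Rd(z)}(z)}\omega .
\end{equation}

\begin{lemma}[Level set estimate]\label{lem:level}
For every $\mu>0$,
\begin{equation}\label{level}
\int_{\{f>N^q\mu\}}f\omega\,dz\le c_0\epsilon\int_{\{4f>\mu\}}f\omega\,dz+c_0\epsilon\int_{\{4h>\mu\}}h\omega\,dz+\int_{\{\phi(\lambda_0)\ge\mu\}}f\omega\,dz .
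\end{equation}
\end{lemma}

\begin{proof}
Write $\mu=\phi(\lambda)$ and $E:=\{|Du|>N\lambda\}\cap\{\lambda_0<\lambda\}$. By \eqref{doubling}, the set $\{f>N^q\mu\}$ is contained in $E\cup\{\phi(\lambda_0)\ge\mu\}$. So it suffices to bound $\int_Ef\omega\,dz$ by the first two terms on the right of \eqref{level}.

\smallskip
\emph{Covering.}
For $z\in E$, let $r_z:=\min\{1,\phi_2(\lambda)^{1/2}\}Rd(z)$. Then $Q^\lambda_{r_z}(z)\subset Q_{Rd(z)}(z)$. Since $\lambda>\lambda_0(z)$,
\[
\mu\,|Q^\lambda_{r_z/20}(z)|=\mathcal D(\lambda)\Big(\frac{d(z)}{40}\Big)^{n+2}|Q_{2R}|>\frac M\delta|Q_{2R}|\ge\int_{Q_{2R}}(f+h)\,dz' .
\]
Hence the mean of $f+h$ over $Q^\lambda_\rho(z)$ is less than $\mu$ when $r_z/20\le\rho\le r_z$. This mean is continuous in $\rho$, and for almost every $z\in E$ it tends to $f(z)+h(z)>\mu$ as $\rho\to0$. For such $z$, let $\rho_z<r_z/20$ be the largest radius in $(0,r_z]$ at which it equals $\mu$.

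Vitali's lemma gives countably many disjoint cylinders $U_i=Q^\lambda_{\rho_{z_i}}(z_i)$ such that the $5U_i$ cover almost all of $E$. By construction,
\begin{equation}\label{stop}
20U_i\subset Q_{Rd(z_i)}(z_i),\qquad\fint_{U_i}(f+h)\,dz=\mu,\qquad\fint_{20U_i}(f+h)\,dz\le\mu .
\end{equation}

\smallskip
\emph{Scaling.}
Fix $i$, and put $\rho:=5\rho_{z_i}$ and $T(x,t):=z_i+(\rho x,\rho^2t/\phi_2(\lambda))$. The map $T$ sends $Q_1(0)$ onto $5U_i$ and $Q_4(0)$ onto $20U_i$. Define
\[
\tilde u:=\frac{u\circ T}{\lambda\rho},\qquad\tilde F:=\frac{F\circ T}\lambda,\qquad
\tilde g(s):=\frac\lambda\mu g(\lambda s),\qquad\tilde A(z,\xi):=\frac\lambda\mu A(Tz,\lambda\xi).
\]
These satisfy \eqref{maineq}--\eqref{Acond} in $Q_4(0)$ with the same $\nu,\Lambda,p,q$. The primitive of $\tilde g$ is $\tilde\phi(s)=\phi(\lambda s)/\mu$, so that
\[
\tilde\phi(1)=1,\qquad\tilde\phi(|D\tilde u|)=\frac{f\circ T}\mu,\qquad\frac1\delta\tilde\phi(|\tilde F|)=\frac{h\circ T}\mu .
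\]
Thus the first condition in \eqref{small} follows from \eqref{stop}. Moreover, $\theta(\tilde A;Q_4(0))$, formed with $\tilde g$, equals $\theta(A;20U_i)\circ T$. By the inclusion in \eqref{stop}, $20U_i$ is a cylinder $Q_{r_1,r_2}(z_i)\subset\Omega_I$ with $r_1,r_2\le R\le R_0$. So the second condition holds because $A$ is $(\delta,R_0)$-vanishing. Lemma~\ref{lem:comp} now gives
\[
\int_{5U_i\cap E}f\,dz\le\epsilon\mu|5U_i|=5^{n+2}\epsilon\mu|U_i| .
\]

\smallskip
\emph{Summation.}
In the equality $\mu|U_i|=\int_{U_i}f\,dz+\int_{U_i}h\,dz$, the values of $f$ and of $h$ not exceeding $\mu/4$ contribute at most $\mu|U_i|/2$ in total. Consequently,
\[
\int_{5U_i\cap E}f\,dz\le2\cdot5^{n+2}\epsilon\bigg(\int_{U_i\cap\{4f>\mu\}}f\,dz+\int_{U_i\cap\{4h>\mu\}}h\,dz\bigg).
\]
By \eqref{weight} and \eqref{stop}, we may insert $\omega$ in all three integrals at the cost of a factor $3^\alpha$. Summing over the disjoint cylinders $U_i$ proves the lemma.
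\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Multiply \eqref{level} by $\psi(\mu)/\mu^2$ and integrate over $0<\mu<m$, where $m<\infty$. With all integrals taken over $Q_{2R}$, Tonelli's theorem gives
\[
\int\Theta_m(N^{-q}f)f\omega\,dz\le c_0\epsilon\int\Theta_m(4f)f\omega\,dz+c_0\epsilon\int\Theta_\infty(4h)h\,dz+\int\Theta_\infty(\phi(\lambda_0))f\omega\,dz .
\]
The left side is finite, since $\Theta_m$ is bounded and $f$ is integrable. By \eqref{Theta} and the choice of $\epsilon$ in \eqref{constants}, the first term on the right is at most half of the left side, and we absorb it. We estimate the other two terms by \eqref{Theta}, \eqref{psicond} and \eqref{threshold}, and arrive at
\[
\int_{Q_{2R}}\Theta_m(N^{-q}f)f\omega\,dz\le c\int_{Q_{2R}}\psi(\phi(|F|))\,dz+c\,\Psi(M)\int_{Q_{2R}}f\,dz .
\]
Let $m\to\infty$ and use monotone convergence. By \eqref{Theta} we have $\psi(f)\le c\,\Theta_\infty(N^{-q}f)f$, and $\omega\ge2^{-\alpha}$ on $Q_R$. This proves \eqref{mainest}. The implication in the theorem follows by covering compact sets with finitely many such cylinders $Q_R$.
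\end{proof}

\end{document}
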